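\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\Lc}{L_{1,d}^{class}}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Berezin-Li-Yau inequalities for domains of hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We prove that the Berezin-Li-Yau inequality holds for every domain of the hemisphere $\Sd_+$ when $2\le d\le5$, which is the whole possible range, and we find the optimal improving shift. For $d\ge6$ we find the optimal constant that replaces the semiclassical one. The bounds are attained by the hemisphere, and they hold for all open sets containing no pair of antipodal points. For arbitrary domains of $\Sd$ and of $\mathbb R^d$, the same method gives a remainder that has the order of the boundary term in Weyl's law and depends only on the volume.

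\medskip
\noindent{\bf Keywords:} eigenvalues; spheres and hemispheres; Riesz-means; Berezin-Li-Yau inequality; sum rules; optimal constants.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35P15, 58C40, 58J50.

\section{Introduction}

P\'olya conjectured that each Dirichlet eigenvalue $\lambda_k(\Omega)$ of a Euclidean domain lies above its approximation by Weyl's law, and he proved this for tiling domains \cite{Po}. The general statement is only known on average. Berezin \cite{Be} and Li and Yau \cite{LY} showed that
\begin{equation}\label{bly}
R_1^D(z):=\sum_j(z-\lambda_j(\Omega))_+\le \Lc|\Omega|z^{1+\frac d2},\qquad \Lc=\frac{(4\pi)^{-d/2}}{\Gamma(2+d/2)},
\end{equation}
for all $z\ge0$. Equivalently, with $\omega_d$ the volume of the unit ball,
\begin{equation}\label{ly}
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\ge\frac d{d+2}\,4\pi^2\left(\frac k{\omega_d|\Omega|}\right)^{2/d}\qquad\forall k\ge1.
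\end{equation}

On the unit sphere $\Sd$ these inequalities fail for domains that nearly fill the sphere. Versions with a correction term were obtained by Strichartz \cite{St} and by Ilyin and Laptev \cite{IL}, starting from an observation of Colin de Verdi\`ere and Gallot. The closest work to ours is that of Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS}, who proved
\begin{align}
R_1^D(z)&\le \Lc|\Omega|\Big(z+\frac{d(2d-1)}{12}\Big)^{1+\frac d2}&&\text{for }\Omega\subset\Sd,\label{old1}\\
R_1^D(z)&\le \frac{|\Omega|}{8\pi}\Big(z-\frac12\Big)^2&&\text{for }\Omega\subset\mathbb S^2_+.\label{old2}
\end{align}
They also showed, from the explicit spectrum, that the hemisphere $\Sd_+$ itself satisfies \eqref{bly} if and only if $d\le5$. P\'olya-type bounds for hemispheres and lunes are studied in \cite{FMS,FS}. For general subdomains of $\Sd_+$ with $d\ge3$, we know of no earlier semiclassical bound better than \eqref{old1}.

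Our first aim is to settle the case of subdomains of the hemisphere in every dimension. Put $W_d=\frac d{d+2}(d!)^{2/d}$. We prove (Theorem \ref{main} and Corollary \ref{maincor}) that every open $\Omega\subset\Sd_+$ satisfies
\begin{align}
R_1^D(z)&\le \Lc|\Omega|\big(z-(d-W_d)\big)_+^{1+\frac d2}&&\text{if }2\le d\le5,\label{new1}\\
R_1^D(z)&\le \frac{d!}{(d+2)^{d/2}}\,\Lc|\Omega|z^{1+\frac d2}&&\text{if }d\ge6.\label{new2}
\end{align}
The shift in \eqref{new1} and the constant in \eqref{new2} are both optimal. For $d=2,3,4,5$ the shift equals $1$, $1.018\ldots$, $0.734\ldots$, $0.152\ldots$, respectively. Thus \eqref{bly} holds for all domains of $\Sd_+$ exactly when $d\le5$, and the best shift in \eqref{old2} is $1$. The proof only uses that $\Omega\cap(-\Omega)=\emptyset$.

Our second aim is to treat domains about which only the volume is known. In Theorem \ref{general} we improve \eqref{old1} by a negative term of order $z^{(d+1)/2}$, the order of the boundary term in Weyl's law. It follows that \eqref{bly} holds above a threshold that depends only on $d$ and $|\Omega|<|\Sd|$. In $\mathbb S^2$ it holds for all $z$ as soon as $|\Omega|\le2\pi$ (Corollary \ref{half}). We do not know whether \eqref{new1} and \eqref{new2} remain true under the sole assumption $|\Omega|\le|\Sd_+|$.

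The method also gives a remainder of the boundary order for every open set of finite measure in $\mathbb R^d$ (Theorem \ref{flat}). Remainders of this order, or close to it, were known under geometric assumptions \cite{KVW,FL} or for Riesz-means of order at least $3/2$ \cite{We}. For general sets, Melas \cite{Me} added to $\sum_{j\le k}\lambda_j$ a term of order $k$ involving the moment of inertia. Among the corrections depending only on the volume, that of Frank, Larson and Pfeiffer \cite{FLP} is exponentially small, and that of Wang and Xie \cite{WX} has order $k$. Ours has order $k^{1+1/d}$.

The proofs combine two devices. First, a function on a hemisphere has both an even and an odd extension to $\Sd$. The even one underlies the comparison with projective space, which is treated in \cite{St}. We switch between the two from one energy level to the next. Second, we bound the terms discarded in Berezin's argument from below by the energy of a single function $v\in H^1_0(\Omega)$, and we estimate that energy by isoperimetry. Controlling a density by an energy relative to the filled low-lying states is in the spirit of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. Our sum rules use the antisymmetry argument of Harrell and Stubbe \cite{HS}, and the isoperimetric step uses the Modica-Mortola trick \cite{Mo}.

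Section \ref{pre} fixes the notation. Section \ref{sph} contains the basic estimate and the results for general domains of $\Sd$. Section \ref{hem} is devoted to the hemisphere and Section \ref{euc} to $\mathbb R^d$. A computation with Gegenbauer polynomials is deferred to Appendix \ref{app}.

\section{Preliminaries and notation}\label{pre}

Let $d\ge2$ and $\mathbb N=\{0,1,2,\dots\}$. Integrals and norms on $\Sd$ refer to the uniform \emph{probability} measure, while $|\Omega|$ is the Riemannian volume. The set $\Omega\subset\Sd$ is open and non-empty, and
\[
\theta=\frac{|\Omega|}{|\Sd|}<1.
\]
We assume neither connectedness nor regularity. Functions of $H^1_0(\Omega)$ are extended by zero.

The energy levels of $\Sd$ are $\lambda_{(l)}=l(l+d-1)$, with multiplicities $m_l=\binom{l+d}d-\binom{l+d-2}d$. We write $R_1(z)=\sum_lm_l(z-\lambda_{(l)})_+$. The projection $\Pi_l$ onto the $l$-th eigenspace has kernel $m_l\varphi_l(\zeta\cdot\zeta')$, where $\varphi_l$ is the Gegenbauer polynomial with $\varphi_l(1)=1$. Define $p_{l,n}(l')$ by
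\[
\varphi_l\varphi_n=\sum_{l'}p_{l,n}(l')\varphi_{l'}.
\]
Then $\sum_{l'}p_{l,n}(l')=1$, and $p_{l,n}(l')=0$ unless $l'\le l+n$ and $l'\equiv l+n\pmod2$. By orthogonality, $m_lp_{l,n}(l')=m_lm_{l'}\int\varphi_l\varphi_{l'}\varphi_n$ is symmetric in $l,l'$. If $g$ is a real polynomial, viewed as a multiplication operator, the Funk-Hecke formula gives
\begin{equation}\label{HSnorm}
\|\Pi_{l'}g\Pi_l\|_{HS}^2=\sum_nm_lp_{l,n}(l')\|\Pi_ng\|^2.
\end{equation}
In particular $p_{l,n}(l')\ge0$.

For $k\ge1$ we set
\[
M_k=\frac1k\sum_{j=1}^k\lambda_j(\Omega),\qquad x=\frac{k|\Sd_+|}{|\Omega|}=\frac k{2\theta}.
\]
The right-hand side of \eqref{ly} equals $W_dx^{2/d}$, and $\Lc|\Sd_+|=\frac2{(d+2)d!}$. Since $R_1^D(z)=\max_{k\ge0}k(z-M_k)$, we have
\begin{equation}\label{line}
R_1^D(z)\le2\theta r\quad\Longrightarrow\quad M_k\ge z-\frac rx\quad\forall k\ge1.
\end{equation}
Conversely, let $c>0$ and suppose that $M_k\ge\kappa+cx^{2/d}$ for all $k$. Maximizing in $x$ gives
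\begin{equation}\label{legendre}
R_1^D(z)\le(W_d/c)^{d/2}\Lc|\Omega|(z-\kappa)_+^{1+\frac d2}.
\end{equation}
Moreover, $x(\kappa+cx^{2/d})$ is convex, so that
\begin{equation}\label{interval}
\{x>0:\ z-r/x\ge\kappa+cx^{2/d}\}\ \text{ is an interval.}
\end{equation}

We use the following theorem of Friedland and Hayman \cite{FH}. Write $\lambda_1(\Omega)=\nu(\nu+d-1)$ with $\nu>0$. Then $\nu\ge2(1-\theta)$ if $\theta\ge\frac14$, and $\nu\ge\frac12\log\frac1{4\theta}+\frac32$ if $\theta\le\frac14$. As $\log\frac1{4\theta}\ge1-4\theta$, in both cases
\begin{equation}\label{FH}
\lambda_1(\Omega)\ge(2-2\theta)(d+1-2\theta).
\end{equation}

Finally, let $h=\frac{2\Gamma((d+1)/2)}{\sqrt\pi\,\Gamma(d/2)}$, so that $h=1,\frac4\pi,\frac32,\frac{16}{3\pi},\frac{15}8$ for $d=2,\dots,6$. We need the classical inequality
\begin{equation}\label{poincare}
h\iint|w(\zeta)-w(\zeta')|\le\int|\nabla w|\qquad\forall w\in H^1(\Sd).
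\end{equation}
To see it for smooth $w$, integrate the derivative of $w$ along the geodesic from $\zeta$ to $\zeta'$. Its length has mean $\pi/2$ and is independent of its initial point and direction. The geodesic flow preserves the Liouville measure, and the mean of $|e_1|$ over $e\in\mathbb S^{d-1}$ is $2/(\pi h)$. This gives \eqref{poincare}.

\section{Domains in $\Sd$}\label{sph}

For $B>0$, let $\tau\in H^1_0(\Omega)$ solve $-\Delta\tau+B\tau=1$, and put $K=\theta/\int\tau$. The maximum principle gives $0\le B\tau\le1$, hence $K\ge B$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{torsion}
\int|\nabla v|^2+B\int v^2\ge\frac K\theta\Big(\int v\Big)^2\qquad\forall v\in H^1_0(\Omega).
\end{equation}

\subsection{The basic estimate}

In the next proposition, $q=1$ corresponds to using all spherical harmonics, and $q=2$ to using those of one parity.

\begin{prop}\label{basic}
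Let $q\in\{1,2\}$, and assume $\Omega\cap(-\Omega)=\emptyset$ if $q=2$. For an integer $L>q$, let $I=\{l\in\mathbb N:l\equiv L\pmod q\}$ and
\[
z=\lambda_{(L)},\quad\Lambda=\lambda_{(q)},\quad B=\frac{20(z-\Lambda)}{d+4},\quad s=q\theta,\quad R=\sum_{l\in I}m_l(z-\lambda_{(l)})_+.
\]
Then
\[
R_1^D(z)\le sR\,\min\Big\{1,\frac{B+\Lambda}{K+\Lambda s}\Big\}.
\]
\end{prop}

\begin{proof}
The indices $l,l'$ run over $I$, and $n$ runs over $q\mathbb N$. Put $a_l=(z-\lambda_{(l)})_+$ and $b_l=(\lambda_{(l)}-z)_+$. Let $\E_n$ be the expectation for the probability $R^{-1}a_lm_lp_{l,n}(l')$ on pairs $(l,l')$. Under $\E_n$ we abbreviate $a=a_l$, $b=b_{l'}$ and $\delta=\lambda_{(l')}-\lambda_{(l)}$. Note that $a>0$, and that $\delta=a+b$ when $b>0$.

\emph{Step 1: sum rules.} We claim that
\begin{equation}\label{mult}
\E_n\Big[\frac a{a+b}\Big]\le\frac1{\beta_n},\qquad\text{where }\beta_0=1,\quad\beta_n=\frac{\lambda_{(n)}+B}{\Lambda+B}\ \ (n\ge q).
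\end{equation}
This is trivial for $n=0$ and $n=q$. Write $N=\lambda_{(n)}$. For odd $j$ and $l,l'<L$, the quantity
\[
m_lp_{l,n}(l')\,a(\delta-a)\delta^j=-m_lp_{l,n}(l')\,a_la_{l'}\delta^j
\]
is antisymmetric in $l,l'$. For $l'\ge L$ we have $\delta-a=b$. Therefore
\[
\E_n[b\delta^j]=\E_n[\delta^{j+1}-a\delta^j]\qquad(j=1,3).
\]
By Lemma \ref{moments}, the right-hand side is a monic polynomial in $N$ of degree $j+1$. It vanishes at $N=0$ and at $N=\Lambda$, because $b=0$ almost surely when $n\le q$.

Let $\mu=\E_n[\lambda_{(l)}]$, which does not depend on $n$, so that $\E_n[a]=z-\mu$. For $j=1$, Lemma \ref{moments} gives the polynomial $N^2+(4\mu/d-z+\mu)N$. It follows that $z-\mu=\Lambda+4\mu/d$, that is, $20\mu/d=B$. For $j=3$, the coefficient of $N^3$ is $24\mu/d-(z-\mu)=B-\Lambda$. Hence, for some constant $C$,
\[
\E_n[b\delta]=N(N-\Lambda),\qquad\E_n[b\delta^3]=N(N-\Lambda)(N^2+BN+C).
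\]
For $n=2q$, only the pair $(l,l')=(L-q,L+q)$ contributes to these expectations. For this pair,
\[
\delta^2=4q^2(2L+d-1)^2=\lambda_{(2q)}^2+16q^2(z-\Lambda).
\]
Taking the quotient of the two expectations, we find
\[
C=16q^2(z-\Lambda)-B\lambda_{(2q)}=(z-\Lambda)\Big(16q^2-\frac{40q(2q+d-1)}{d+4}\Big)\le0.
\]
For $n\ge2q$, the Cauchy-Schwarz inequality now yields
\[
\E_n\Big[\frac b{a+b}\Big]\ge\frac{\E_n[b\delta]^2}{\E_n[b\delta^3]}=\frac{N(N-\Lambda)}{N^2+BN+C}\ge\frac{N-\Lambda}{N+B}.
\]
This is \eqref{mult}.

\emph{Step 2: the function $v$.} Let $u_1,\dots,u_k$ be real orthonormal eigenfunctions for the eigenvalues of $\Omega$ below $z$. If $q=2$, replace $u_j$ by $2^{-1/2}(u_j(\zeta)+(-1)^Lu_j(-\zeta))$. This preserves orthonormality and energies, since $\Omega\cap(-\Omega)=\emptyset$. In both cases the $u_j$ only have components of degrees in $I$. Let $\gamma$ be the orthogonal projection onto their span, and set
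\[
A=\sum_la_l\Pi_l,\qquad v=\frac1R\sum_{j=1}^ku_j\,Au_j,\qquad T=\sum_l(a_l+b_l)\Tr(\gamma\Pi_l).
\]
Each $Au_j$ is a polynomial. So $v\in H^1_0(\Omega)$ if $q=1$, and $v$ is the even extension of a function of $H^1_0(\Omega)$ if $q=2$. Since $R\int v=\Tr(\gamma A)$,
\begin{equation}\label{identity}
R_1^D(z)=\sum_l(a_l-b_l)\Tr(\gamma\Pi_l)=2R\int v-T.
\end{equation}
Because $\gamma^2=\gamma$, we also have $T=\sum_{l,l'}(a_l+b_{l'})\|\Pi_{l'}\gamma\Pi_l\|_{HS}^2$.

Let $g$ be a real polynomial, even if $q=2$. Then
\[
R\int vg=\Tr(\gamma gA)=\sum_{l,l'}a_l\,\langle\Pi_{l'}\gamma\Pi_l,\Pi_{l'}g\Pi_l\rangle_{HS}.
\]
By the Cauchy-Schwarz inequality, \eqref{HSnorm} and \eqref{mult},
\[
\Big(R\int vg\Big)^2\le T\sum_{l<L}\sum_{l'}\frac{a_l^2}{a_l+b_{l'}}\|\Pi_{l'}g\Pi_l\|^2_{HS}\le TR\sum_n\frac{\|\Pi_ng\|^2}{\beta_n}.
\]
Choose $g=\sum_{n\le n_0}\beta_n\Pi_nv$ and let $n_0\to\infty$. We obtain
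\begin{equation}\label{key}
\frac TR\ge\sum_n\beta_n\|\Pi_nv\|^2=\frac1{B+\Lambda}\left(\int|\nabla v|^2+B\int v^2+\Lambda\Big(\int v\Big)^2\right).
\end{equation}

\emph{Step 3: conclusion.} The function $v$ vanishes outside a set of measure $s$, and $\beta_n\ge1$. Thus $T/R\ge\int v^2\ge(\int v)^2/s$. On the other hand, \eqref{torsion} holds for $v$ with $s$ in place of $\theta$, so \eqref{key} gives
\[
\frac TR\ge\frac{K+\Lambda s}{s(B+\Lambda)}\Big(\int v\Big)^2.
\]
Insert either bound in \eqref{identity} and maximize over the real number $\int v$.
\end{proof}

We next estimate $K$ in terms of the volume.

\begin{lemma}\label{iso}
Let $\sigma=1-2\theta$ and $\eta=h\sigma+\sqrt{B+h^2\sigma^2}$. Then
\begin{equation}\label{Kbound}
K-B\ge2h\eta\Big(1-\frac{\theta B}K\Big)\ge2h\eta(1-\theta).
\end{equation}
In particular, $K\ge K_0$ for every $K_0>B$ such that $K_0(K_0-B)\le2h\eta(K_0-\theta B)$.
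\end{lemma}

\begin{proof}
On $\Omega$ put $\rho=1-B\tau\in[0,1]$, and let $P$ and $Q$ be the averages of $\rho$ and $\rho^2$ over $\Omega$. Then $P=1-B/K$. Testing the equation with $\tau$ gives $\int_\Omega|\nabla\rho|^2=B\theta(P-Q)$. The function $w=2B\tau-B^2\tau^2$ belongs to $H^1_0(\Omega)$ and equals $1-\rho^2$ on $\Omega$. Hence
\begin{equation}\label{MM}
\int|\nabla w|=2\int_\Omega\rho|\nabla\rho|\le2\theta\sqrt{BQ(P-Q)}.
\end{equation}
Using $|\rho(\zeta)^2-\rho(\zeta')^2|\ge(\rho(\zeta)-\rho(\zeta'))^2$ on $\Omega\times\Omega$, we get
\[
\iint|w(\zeta)-w(\zeta')|\ge2\theta(1-\theta)(1-Q)+2\theta^2(Q-P^2)=2\theta(1-\theta-\sigma Q-\theta P^2).
\]
Since $4Q(P-Q)+(2Q-P)^2=P^2$, inequalities \eqref{poincare} and \eqref{MM} give
\[
2h(1-\theta-\theta P^2)\le2\sqrt{BQ(P-Q)}+h\sigma(2Q-P)+h\sigma P\le\eta P.
\]
This can be rewritten as $2h(1-P)(1-\theta+\theta P)\le(\eta-2h\sigma)P$. Now $\eta(\eta-2h\sigma)=B$ and $BP/(1-P)=K-B$, and \eqref{Kbound} follows.

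For the last claim, consider the convex function $t\mapsto t(t-B)-2h\eta(t-\theta B)$. It is negative at $B$, non-positive at $K_0$, and non-negative at $K\ge B$.
\end{proof}

\subsection{A remainder of the boundary order}

\begin{thm}\label{general}
There is a constant $C$, depending only on $d$, such that for all $z\ge1$
\[
R_1^D(z)\le\Lc|\Omega|z^{1+\frac d2}\left(1-(1-\theta)\,h\sqrt{\frac{d+4}5}\;z^{-1/2}+Cz^{-1}\right).
\]
In particular, \eqref{bly} holds for $z\ge C'(1-\theta)^{-2}$, with $C'$ depending only on $d$.
\end{thm}

\begin{proof}
Take $q=1$, $L\ge2$ and $B=20(\lambda_{(L)}-d)/(d+4)$. Proposition \ref{basic} and Lemma \ref{iso} give
\begin{equation}\label{levels1}
R_1^D(\lambda_{(L)})\le\theta R_1(\lambda_{(L)})\Big(1+(1-\theta)\frac{(2h\eta-d)_+}{B+d}\Big)^{-1}.
\end{equation}
Here $|\eta-\sqrt B|\le2h$. So, for any $z$ between $\lambda_{(L-1)}$ and $\lambda_{(L+1)}$, the last factor is
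\[
1-(1-\theta)h\sqrt{(d+4)/5}\,z^{-1/2}+O(z^{-1}),
\]
uniformly in $\theta$. Between two consecutive levels, $R_1^D$ is convex and $R_1$ is affine. Therefore $R_1^D(z)$ is at most $\theta R_1(z)$ times a factor of the same form, for all $z\ge\lambda_{(2)}$. We conclude by \eqref{old1} for the whole sphere, which bounds $R_1(z)$. For $1\le z\le\lambda_{(2)}$ it suffices to use \eqref{old1} and enlarge $C$.
\end{proof}

The exponent $-1/2$ cannot be improved, by the expansion of $R_1^D$ for the hemisphere in \cite{BLPS}.

\begin{cor}\label{half}
If $\Omega\subset\mathbb S^2$ and $|\Omega|\le2\pi$, then $R_1^D(z)\le\frac{|\Omega|}{8\pi}z^2$ for all $z\ge0$.
\end{cor}

\begin{proof}
By \eqref{legendre}, we have to show that $M_k\ge x$. For $x\le2$ this follows from \eqref{FH}. Next, $h=1$, $\eta\ge\sqrt B$ and $R_1(\lambda_{(L)})=\lambda_{(L)}^2/2$. So \eqref{levels1} and \eqref{line} give, for $L\ge2$,
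\[
M_k\ge\lambda_{(L)}-\frac{\lambda_{(L)}^2}{4Dx},\qquad D=1+\frac{\sqrt B-1}{B+2},\qquad B=\frac{10}3(\lambda_{(L)}-2).
\]
For $L=2$ we have $D>1.17$, and the bound is at least $x$ at $x=2$ and $x=4$. For $L=3$ we have $D>1.13$, and the bound is at least $x$ at $x=4$ and $x=8$. For $L\ge4$ we have $\sqrt B-1>20/3$, whence
\[
D\ge1+\frac2{L(L+1)}\ge\frac{L^2}{L^2-1}.
\]
The bound is then at least $x$ at $x=L^2/2$ and $x=(L+1)^2/2$. By \eqref{interval}, all $x\ge2$ are covered.
\end{proof}

\section{Domains in the hemisphere $\Sd_+$}\label{hem}

\subsection{The optimal inequalities}

\begin{thm}\label{main}
Let $d\ge2$ and $c_d=\min\{d,W_d\}$. Let $\Omega\subset\Sd$ be a non-empty open set with $\Omega\cap(-\Omega)=\emptyset$, for instance an open subset of $\Sd_+$. Then for all $k\ge1$
\[
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\ge d+c_d\left(\Big(\frac{k|\Sd_+|}{|\Omega|}\Big)^{2/d}-1\right).
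\]
Equality holds for $\Omega=\Sd_+$ and $k=1$.
\end{thm}

One checks directly that $W_d<d$ for $d\le5$. We shall see in Subsection \ref{high} that $W_d>d$ for $d\ge6$.

\begin{cor}\label{maincor}
Under the same assumptions, \eqref{new1} and \eqref{new2} hold for all $z\ge0$. The shift in \eqref{new1} cannot be increased, and the constant in \eqref{new2} cannot be decreased.
\end{cor}

\begin{proof}
Apply \eqref{legendre} with $c=c_d$ and $\kappa=d-c_d$. The first two eigenvalues of $\Sd_+$ are $d$ and $2d+2$. Hence at $z=d+2c_d/d$ both sides of the relevant inequality equal $2c_d/d$ for $\Omega=\Sd_+$.
\end{proof}

The rest of this section proves Theorem \ref{main}. We write
\[
\psi(x)=d+c_d(x^{2/d}-1),\qquad s=2\theta\in(0,1],\qquad\sigma=1-s,\qquad\Lambda=2d+2,
\]
and we must show that $M_k\ge\psi(x)$. The numerical comparisons below involve only explicit elementary expressions, and decimals are rounded in the unfavourable direction.

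\subsection{Bounds at the energy levels}

For $L\ge2$ let
\[
S_L=2(d+1)\binom{L+d}{d+2},\qquad B_L=\frac{20(\lambda_{(L)}-\Lambda)}{d+4},\qquad D_L=1+\frac{h\sqrt{B_L}}{B_L+\Lambda}.
\]

\begin{lemma}\label{rL}
The inequality $R_1^D(\lambda_{(L)})\le sr$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $L=2$ and $r=d+3$;
\item[(ii)] $L\ge3$ and $r=S_L$;
\item[(iii)] $L\ge4$, $d\le5$ and $r=S_L/D_L$;
\item[(iv)] $L=3$ and $r=25.7,\ 40,\ 56,\ 73.7,\ 102$ for $d=2,3,4,5,6$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Even extension and the min-max principle give $\lambda_2(\Omega)\ge\lambda_{(2)}$. By \eqref{FH},
\[
R_1^D(\lambda_{(2)})=(\lambda_{(2)}-\lambda_1(\Omega))_+\le s(d+3-s).
\]

(ii) We use Proposition \ref{basic} with $q=2$, and we claim that $R=S_L$. Both expressions vanish for $L=0,1$. The multiplicities $m_l$ with $l\le L$ and $l\equiv L\pmod2$ add up to $\binom{L+d}d$. So both expressions increase by $2(2L+d+1)\binom{L+d}d$ when $L$ is replaced by $L+2$.

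(iii) Let $B=B_L$ and $G=K+\Lambda s$. Proposition \ref{basic} allows $r=S_L(B+\Lambda)/G$. Since $\eta\ge\sqrt B+h\sigma$ and $2(1-\theta)=1+\sigma$, Lemma \ref{iso} gives
\begin{equation}\label{G}
G\ge B+\Lambda+h\sqrt B+(h\sqrt B+h^2-\Lambda)\sigma+h^2\sigma^2.
\end{equation}
For $L\ge4$ and $d\le5$ we have $B>44$ and $h\sqrt{44}+h^2>\Lambda$. Thus $G\ge(B+\Lambda)D_L$.

(iv) Here $B=20$ and $S_3=2(d+1)(d+3)$. It suffices to show that
\[
G\ge30.4,\ 33.6,\ 37.5,\ 41.7,\ 42\qquad\text{for }d=2,3,4,5,6.
\]
For $d=2,3,6$ this follows by minimizing the right-hand side of \eqref{G} over $\sigma\in\mathbb R$. For $d=4,5$ we use the last statement of Lemma \ref{iso}. It requires
\[
F:=h\eta(2K_0-20s)-K_0(K_0-20)\ge0.
\]
For $d=4$ take $K_0=37.5-10s=27.5+10\sigma$. Then
\[
F\ge1.5(4.47+1.5\sigma)(35+40\sigma)-(27.5+10\sigma)(7.5+10\sigma)\ge28-4\sigma-10\sigma^2>0.
\]
For $d=5$ take $K_0=41.7-12s=29.7+12\sigma$. We have $h>1.697$ and
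\[
\eta\ge\sqrt{20}+h\sigma+\frac{h^2\sigma^2}{\sqrt{20+h^2}+\sqrt{20}}\ge4.472+1.697\sigma+0.311\sigma^2.
\]
Consequently
\begin{align*}
F&\ge1.697(4.472+1.697\sigma+0.311\sigma^2)(39.4+44\sigma)-(29.7+12\sigma)(9.7+12\sigma)\\
&\ge10.9-25.5\sigma+23.2\sigma^3.
\end{align*}
This is positive on $[0,1]$, because $\sigma^3\ge1.08\sigma-0.432$ (the tangent line at $0.6$).
\end{proof}

Let $r_L$ be the smallest value of $r$ provided by Lemma \ref{rL}, and put $\ell_L(x)=\lambda_{(L)}-r_L/x$. By \eqref{line}, $M_k\ge\ell_L(x)$ for all $L\ge2$. The next lemma reduces the theorem to one test point for each pair of consecutive levels.

\begin{lemma}\label{cover}
Theorem \ref{main} holds if there are positive numbers $t_L\to\infty$, $L\ge2$, such that
\begin{equation}\label{test}
\min\{\ell_L(t_L),\ell_{L+1}(t_L)\}\ge\psi(t_L).
\end{equation}
\end{lemma}

\begin{proof}
We have $2^{2/d}\le1+2/d$ and $c_d\le d(d+1)/4$. Hence
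\[
\psi(2)\le d+\frac{2c_d}d\le\frac{3d+1}2=\ell_2(2).
\]
By \eqref{interval} and \eqref{test}, $\ell_2\ge\psi$ between $2$ and $t_2$, and $\ell_{L+1}\ge\psi$ between $t_L$ and $t_{L+1}$. These intervals cover $[2,\infty)$.

If $x<2$, then $k=sx=1$ and $x\ge1$. In this case \eqref{FH} gives
\[
M_1\ge d+(d+1)(1-s)=2d+1-\frac{d+1}x.
\]
The right-hand side is at least $\psi(x)$ at $x=1$ and at $x=2$, hence also in between.
\end{proof}

Most test points come from the intersection of $\lambda_{(L)}-S_L/x$ and $\lambda_{(L+1)}-S_{L+1}/x$. Put $Y=L^2+dL$ and
\[
x_L=\frac{S_{L+1}-S_L}{2L+d}=\frac{L(L+1)\cdots(L+d)}{d!\,(L+d/2)}.
\]
Since $S_L/x_L=(2L+d)(L-1)/(d+2)$, we have
\begin{equation}\label{cross}
\lambda_{(L)}-\frac{S_L}{x_L}=\lambda_{(L+1)}-\frac{S_{L+1}}{x_L}=\frac d{d+2}(Y+1).
\end{equation}
The mean of $(L+j)(L+d-j)$ over $j=0,\dots,d$ is $Y+d(d-1)/6$, which is at most $(L+d/2)^2$. The arithmetic-geometric mean inequality therefore gives
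\begin{equation}\label{amgm}
(d!\,x_L)^{2/d}\le Y+\frac{d(d-1)}6.
\end{equation}

\subsection{The case $2\le d\le5$}

Here $c_d=W_d$. For $L=2,3,4$, inequality \eqref{test} is checked in the following table. Its second column contains upper bounds from Lemma \ref{rL}.

\begin{center}
\small
\begin{tabular}{c|c|c|c|c}
$d$&$r_2,r_3,r_4,r_5\le$&$t_2,t_3,t_4$&$\min\{\ell_L,\ell_{L+1}\}(t_L)\ge$&$\psi(t_L)\le$\\\hline
2&5, 25.7, 80, 191&3.5, 7, 11&4.57, 8.32, 12.63&4.5, 8, 12\\
3&6, 40, 145, 397&4.9, 12, 23&6.77, 11.66, 17.69&6.74, 11.41, 17.05\\
4&7, 56, 237, 729&6.15, 18.5, 41&8.86, 14.97, 22.21&8.84, 14.79, 21.65\\
5&8, 73.7, 360, 1231&7.3, 26.1, 67&10.90, 18.17, 26.62&10.89, 18.03, 26.22
\end{tabular}
\end{center}

For $L\ge5$ take $t_L=x_L/D_{L+1}$. Since $B_L\ge\Lambda$, we have $D_L\ge D_{L+1}$. By Lemma \ref{rL}(iii) and \eqref{cross}, the left-hand side of \eqref{test} is at least $\frac d{d+2}(Y+1)$. By \eqref{amgm},
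\[
\psi(t_L)\le d-W_d+\frac d{d+2}\Big(Y+\frac{d(d-1)}6\Big)D_{L+1}^{-2/d}.
\]
Let $c=1-\frac{d+2}d(d-W_d)$, which lies in $[-1,0.8]$. It is enough to prove that
\begin{equation}\label{tail}
D_{L+1}\ge(1+u_L)^{d/2},\qquad u_L=\frac{d(d-1)/6-c}{Y+c}>0.
\end{equation}

We show that it suffices to consider $L=5$. Since $B_{L+1}=\frac{20}{d+4}(L-1)(L+d+2)$, the quantity
\[
(L-1)(D_{L+1}-1)=\frac{L-1}{\sqrt{B_{L+1}}}\cdot\frac h{1+\Lambda/B_{L+1}}
\]
increases with $L$. Also
\[
\frac{Y+c}{L-1}=L+d+1+\frac{d+1+c}{L-1}
\]
increases for $L\ge5$, so both $u_L$ and $(L-1)u_L$ decrease. As $((1+u)^{d/2}-1)/u$ is non-decreasing in $u>0$, the quantity $(L-1)((1+u_L)^{d/2}-1)$ decreases.

Finally, for $d=2,3,4,5$ respectively,
\[
D_6>1.08,\ 1.11,\ 1.13,\ 1.14,\qquad(1+u_5)^{d/2}<1.04,\ 1.07,\ 1.10,\ 1.135.
\]
This proves \eqref{tail}, and hence Theorem \ref{main} for $d\le5$.

\subsection{The case $d\ge6$}\label{high}

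Let $w_d=W_d/d=(d!)^{2/d}/(d+2)$. We have $w_6>1.12$, and we claim that
\begin{equation}\label{wd}
w_d\ge1+\frac{d-3}{18}\qquad(d\ge7).
\end{equation}
Indeed, $w_7>1.26$ and $w_8>1.41$. For $d\ge9$, Stirling's inequality gives
\[
(d!)^{2/d}\ge\frac{d^2}{e^2}(2\pi d)^{1/d}\ge\frac{d(d+4)}{e^2}\ge\frac{(d+2)(d+15)}{18}.
\]
In particular $c_d=d$ and $\psi(x)=dx^{2/d}$.

Take $t_L=x_L$, except when $(d,L)=(6,2)$. Since $r_L\le S_L$ for all $L\ge2$, \eqref{cross} shows that \eqref{test} follows from
\begin{equation}\label{goal}
x_L^{2/d}\le\frac{Y+1}{d+2}.
\end{equation}
By \eqref{amgm}, this holds whenever $(w_d-1)(Y+1)\ge(d-3)(d+2)/6$. For $d\ge7$ and $L\ge3$, this condition follows from \eqref{wd} and $Y+1>3(d+2)$. For $d=6$ and $L\ge4$, it follows from $0.12\cdot41>4$.

The remaining cases are as follows.
\begin{itemize}
\item For $d=6$ and $L=3$, \eqref{goal} reads $42\le(7/2)^3$.
\item For $d=7$ and $L=2$, it reads $144/11\le(19/9)^{7/2}$, that is, $13.09\ldots\le13.67\ldots$.
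\item For $d\ge8$ and $L=2$, we have $x_2=\frac{2(d+1)(d+2)}{d+4}\le2d\le2^{d/2}$ and $\frac{Y+1}{d+2}>2$.
\item For $d=6$ and $L=2$, take $t_2=9$. Lemma \ref{rL} gives $\ell_2(9)=13$ and $\ell_3(9)>12.6$, while $\psi(9)<12.5$.
\end{itemize}
The proof of Theorem \ref{main} is complete.\qed

\section{Domains in $\mathbb R^d$}\label{euc}

In this section integrals are taken with respect to Lebesgue measure. Let $h(\Omega)$ be the Cheeger constant, that is, the largest number such that $h(\Omega)\int|w|\le\int|\nabla w|$ on $W^{1,1}_0(\Omega)$. The isoperimetric inequality gives $h(\Omega)\ge d(\omega_d/|\Omega|)^{1/d}$.

\begin{thm}\label{flat}
Let $\Omega\subset\mathbb R^d$ be a non-empty open set of finite measure. For all $z>0$,
\[
R_1^D(z)\le\Lc|\Omega|z^{1+\frac d2}\big(\sqrt{1+\varepsilon^2}-\varepsilon\big)^2,\qquad\varepsilon=h(\Omega)\sqrt{\frac{d+4}{80z}}.
\]
\end{thm}

\begin{proof}
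Let $a(\xi)=(z-|\xi|^2)_+$ and $b(\xi)=(|\xi|^2-z)_+$, and put
\[
R=(2\pi)^{-d}\int a=\Lc z^{1+\frac d2},\qquad B=\frac{20z}{d+4}.
\]
Let $\E$ be the expectation for the probability density proportional to $a(\xi)$. Then
\[
\E|\xi|^2=\frac{dz}{d+4},\qquad\E|\xi|^4=\frac{d(d+2)z^2}{(d+4)(d+6)}.
\]
Fix $\zeta\ne0$, and write $N=|\zeta|^2$, $a=a(\xi)$, $b=b(\xi+\zeta)$ and $\delta=N+2\xi\cdot\zeta$. Antisymmetry under $\xi\mapsto-\xi-\zeta$ gives $\E[b\delta^j]=\E[\delta^{j+1}-a\delta^j]$ for odd $j$. Therefore
\begin{align*}
\E[b\delta]&=N^2+N\,\E\Big[\frac{4|\xi|^2}d-a\Big]=N^2,\\
\E[b\delta^3]&=N^4+N^3\,\E\Big[\frac{24|\xi|^2}d-a\Big]+N^2\,\E\Big[\frac{48|\xi|^4}{d(d+2)}-\frac{12a|\xi|^2}d\Big]=N^3(N+B).
\end{align*}
As in Step 1 of Proposition \ref{basic}, it follows that $\E[a/(a+b)]\le B/(N+B)$.

Let $u_j$ be real orthonormal eigenfunctions for the eigenvalues below $z$. With the unitary Fourier transform, set
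\[
v=\frac1R\sum_ju_j\,a(-i\nabla)u_j,\qquad\hat\gamma(\xi',\xi)=\sum_j\hat u_j(\xi')\overline{\hat u_j(\xi)}.
\]
Each $a(-i\nabla)u_j$ is smooth and bounded with bounded gradient, so $v\in H^1_0(\Omega)$. Identity \eqref{identity} holds with $T=\iint(a+b)|\hat\gamma(\xi+\zeta,\xi)|^2\,d\xi\,d\zeta$. Moreover $R\hat v(\zeta)=(2\pi)^{-d/2}\int a\,\hat\gamma(\xi+\zeta,\xi)\,d\xi$. The Cauchy-Schwarz inequality then gives
\[
R\Big(1+\frac{|\zeta|^2}B\Big)|\hat v(\zeta)|^2\le\int(a+b)|\hat\gamma(\xi+\zeta,\xi)|^2\,d\xi.
\]
Define $\tau,P,Q,w$ as in Section \ref{sph} and the proof of Lemma \ref{iso}. Integrating in $\zeta$, we obtain
\[
R_1^D(z)\le R\int\Big(2v-v^2-\frac{|\nabla v|^2}B\Big)\le RB\int\tau=R|\Omega|(1-P).
\]
The estimate \eqref{MM} holds with $|\Omega|$ in place of $\theta$, and $\int w=|\Omega|(1-Q)$. Hence
\[
h(\Omega)\le h(\Omega)Q+2\sqrt{BQ(P-Q)}\le P\Big(\frac{h(\Omega)}2+\sqrt{B+\frac{h(\Omega)^2}4}\Big).
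\]
Since $\varepsilon=h(\Omega)/(2\sqrt B)$, this is equivalent to $1-P\le(\sqrt{1+\varepsilon^2}-\varepsilon)^2$.
\end{proof}

Apply the theorem at $z=4\pi^2(k/(\omega_d|\Omega|))^{2/d}$, and use $\sum_{j\le k}\lambda_j\ge kz-R_1^D(z)$. This shows that the right-hand side of \eqref{ly} can be multiplied by $1+Ck^{-1/d}$, with $C>0$ depending only on $d$.

\appendix
\section{Moments of the linearization coefficients}\label{app}

\begin{lemma}\label{moments}
Fix $l\in\mathbb N$ and $j\ge1$. The sum $\sum_{l'}p_{l,n}(l')(\lambda_{(l')}-\lambda_{(l)})^j$ is a polynomial in $N=\lambda_{(n)}$ that vanishes at $N=0$ and has the form
\[
N^j+\frac{2j(j-1)}d\,\lambda_{(l)}N^{j-1}+\text{terms of degree at most }j-2.
\]
\end{lemma}

\begin{proof}
Differentiate the equation $(1-t^2)\varphi_l''-d\,t\varphi_l'+\lambda_{(l)}\varphi_l=0$ $i$ times and put $t=1$. This gives $(2i+d)\varphi_l^{(i+1)}(1)=(\lambda_{(l)}-\lambda_{(i)})\varphi_l^{(i)}(1)$. Hence $\varphi_l^{(j)}(1)=P_j(\lambda_{(l)})/C_j$, where
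\[
P_j(\lambda)=\prod_{i=0}^{j-1}(\lambda-\lambda_{(i)}),\qquad C_j=\prod_{i=0}^{j-1}(2i+d).
\]
The Leibniz rule for $\varphi_l\varphi_n$ at $t=1$ yields
\[
\sum_{l'}p_{l,n}(l')P_j(\lambda_{(l')})=\sum_{i=0}^j\binom ji\frac{C_j}{C_iC_{j-i}}P_i(\lambda_{(l)})P_{j-i}(N).
\]
The right-hand side equals $P_j(N)+\frac{j(2j+d-2)}d\lambda_{(l)}N^{j-1}$, up to terms of degree at most $j-2$. Expanding $\lambda^j$ in the monic basis $P_0,\dots,P_j$, we see that the same holds with $P_j(\lambda)$ replaced by $\lambda^j$ on both sides.

The binomial expansion of $(\lambda_{(l')}-\lambda_{(l)})^j$ then lowers the coefficient of $N^{j-1}$ by $j\lambda_{(l)}$, which gives the stated form. For $n=0$ only $l'=l$ occurs, so the sum vanishes.
\end{proof}

\end{document}
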